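\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setenumerate[1]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\operatorname{FM}}
\newcommand{\fc}{\mathit{FC}}

\begin{document}
\title{The Phase Boundary\\ of Frogs with Drift on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the frog model on $\Z^d$, $d\ge2$, in which a step is parallel to the first axis with probability $w$ and such steps have bias $\alpha$. D\"obler, Gantert, H\"ofelsauer, Popov and Weidner showed that both recurrence and transience occur. We locate the boundary between the two regimes at both of its ends in every dimension, and along its whole length as $d\to\infty$. For small $\alpha$ it lies at $1-w\asymp\e^{-\pi^2/(6\alpha)}$, uniformly in $d$. For $d=2$ and small $w$ it lies at $1-\alpha\asymp w^{-1/4}\e^{-\pi^2/(6\sqrt{2w})}$. For $d\ge3$ the model is recurrent for all $\alpha<1$ exactly when $1-w$ is at least the critical parameter of the frog model with death on $\Z^{d-1}$. As $d\to\infty$ the boundary converges uniformly to a continuous, strictly decreasing curve, which lies strictly below that of binary branching random walk for $0<\alpha<1$.
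\end{abstract}

\section{Introduction and main results}

In the frog model, every vertex of a graph initially carries a particle, called a frog. The frog at the origin is active and all others sleep. Active frogs perform independent random walks, and a sleeping frog becomes active when its vertex is first visited. The model is \emph{recurrent} if the origin is almost surely visited infinitely often, and \emph{transient} otherwise.

Telcs and Wormald \cite{TW99} proved recurrence for simple random walk on $\Z^d$ in all dimensions. For walks with a drift and random numbers of frogs, Gantert and Schmidt \cite{GS09} characterised recurrence on $\Z$, and D\"obler and Pfeifroth \cite{DP14} gave a sufficient condition on $\Z^d$. Kosygina and Zerner \cite{KZ17} established a general zero-one law. For trees see \cite{HJJ17,BFJJT19}. The survival of frogs with finite lifetimes was studied by Alves, Machado and Popov \cite{AMP02}, and recently in \cite{ARHS25,MK26}.

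This paper concerns the model of D\"obler, Gantert, H\"ofelsauer, Popov and Weidner \cite{DGHPW18}. There is one frog on each site of $\Z^d$, $d\ge2$, and the steps have distribution
\begin{equation}\label{steps}
\nu(\pm e_1)=\frac{w(1\pm\alpha)}2,\qquad \nu(\pm e_j)=\frac{1-w}{2(d-1)}\quad(2\le j\le d).
\end{equation}
We write $\fm(d,w,\alpha)$ for this model. Unless stated otherwise, the weight $w$ and the drift $\alpha$ lie in $(0,1)$; the boundary values are settled in \cite{DGHPW18}.

Theorems 1.1--1.4 of \cite{DGHPW18} show that $\fm(d,w,\alpha)$ is recurrent if one parameter is fixed and the other is small enough, and transient if $\alpha$ is fixed and $w$ is close enough to $1$. For $d=2$ it is also transient if $w$ is fixed and $\alpha$ is close enough to $1$, whereas for $d\ge3$ and small $w$ it is recurrent for all $\alpha<1$. These are existence statements, which do not compare the thresholds for recurrence with those for transience. We are not aware of a later improvement.

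Each of our four theorems gives matching conditions for the two regimes. The first concerns small drift.

\begin{thm}\label{thm_small}
There are absolute constants $c,C>0$ such that, for every $d\ge2$, the model $\fm(d,w,\alpha)$ is
\begin{enumerate}
\item recurrent if $1-w\ge C\e^{-\pi^2/(6\alpha)}$,
\item transient if $1-w\le c\,\e^{-\pi^2/(6\alpha)}$.
\end{enumerate}
\end{thm}

Thus, as $w\to1$, the transition takes place at $\alpha=\pi^2/\bigl(6\log\frac1{1-w}+O(1)\bigr)$ in every dimension. The other end of the phase boundary does depend on the dimension.

\begin{thm}\label{thm_two}
Let $\rho(w)=w^{-1/4}\exp\bigl(-\frac{\pi^2}{6\sqrt{2w}}\bigr)$. There are absolute constants $c,C>0$ such that $\fm(2,w,\alpha)$ is
\begin{enumerate}
\item recurrent if $1-\alpha\ge C\rho(w)$,
\item transient if $1-\alpha\le c\rho(w)$.
\end{enumerate}
\end{thm}

So for $d=2$ and $\alpha\to1$ the transition takes place at $w\sim\pi^4/\bigl(72\log^2(1-\alpha)\bigr)$.

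In the \emph{frog model with death} on $\Z^k$, frogs perform simple random walks and die before each step with probability $1-s$. Let $s_c(k)$ be the infimum of those $s$ for which infinitely many frogs are woken with positive probability. By \cite{AMP02}, $0<s_c(k)<1$ for $k\ge2$.

\begin{thm}\label{thm_three}
Let $d\ge3$.
\begin{enumerate}
\item If $w\le1-s_c(d-1)$, then $\fm(d,w,\alpha)$ is recurrent for every $\alpha<1$. More generally, it is recurrent whenever
\[
\frac{1-w}{\sqrt{1-w^2(1-\alpha^2)}}>s_c(d-1).
\]
\item If $w>1-s_c(d-1)$, then $\fm(d,w,\alpha)$ is transient for all $\alpha$ close enough to $1$.
\end{enumerate}
\end{thm}

It was predicted in \cite[Section 4]{DGHPW18} that survival of the model with death implies recurrence for all $\alpha<1$. Theorem~\ref{thm_three} confirms this, and also settles the critical and subcritical cases.

High dimensions are governed by a process on $\Z$, which we call the \emph{line model}. It starts with two active frogs at $0$ and one sleeping frog on every other site. In each move an active frog steps to the right with probability $w(1+\alpha)/2$, steps to the left with probability $w(1-\alpha)/2$, and stops for good with probability $1-w$. Only finitely many frogs become active. Let $X_1,\dots,X_N$ be the positions at which they stop, and put
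\[
m(\theta)=m_{w,\alpha}(\theta)=\E\Bigl[\sum_{i=1}^N\e^{-\theta X_i}\Bigr],\qquad
f(\alpha)=\inf\bigl\{w\colon m_{w,\alpha}(\theta)\le1\text{ for some }\theta\in\R\bigr\}.
\]

\begin{thm}\label{thm_high}
The function $f$ is continuous and strictly decreasing on $(0,1)$, with $f(0+)=1$ and $f(1-)=\frac12$. Moreover:
\begin{enumerate}
\item For every $\delta>0$ there is $d_0$ such that $\fm(d,w,\alpha)$ is recurrent for all $d\ge d_0$, all $\alpha$ and all $w\le f(\alpha)-\delta$.
\item $\fm(d,w,\alpha)$ is transient for all $d\ge2$ if $w\ge f(\alpha)$.
\item For all $\alpha\in(0,1)$,
\[
\frac1{2-\sqrt{1-\alpha^2}}<f(\alpha)<g(\alpha):=\min\Bigl\{1,\frac1{2(1-\sqrt{1-\alpha^2})}\Bigr\}.
\]
\end{enumerate}
\end{thm}

Conjecture 4.1 of \cite{DGHPW18} states that in each dimension a decreasing curve separates the two regimes. Theorem~\ref{thm_high} proves this in the limit $d\to\infty$. We do not prove it for fixed $d$. Question 4.3 there asks whether the limit is $g$, the critical curve of binary branching random walk. For $\alpha\le\sqrt3/2$ a negative answer is already implicit in \cite[Theorem 1.4(ii)]{DGHPW18}. Theorem~\ref{thm_high} identifies the limit and shows that it differs from $g$ at every $\alpha\in(0,1)$. It also shows that recurrence in one dimension implies recurrence in all sufficiently high dimensions, a weak form of \cite[Conjecture 4.2]{DGHPW18}.

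As in \cite{DGHPW18}, we compare the frogs with percolation and with branching random walks. Three further ingredients make the two sides match. Survival in a slab implies recurrence, without any information on the density of the surviving cluster (Proposition~\ref{prop_slab}). The subcritical frog model with death has finite mean cluster size (Proposition~\ref{prop_sharp}). Finally, a renewal argument gives the distance over which activity spreads along a line, up to a constant factor (Lemma~\ref{lem_1d}).

Section~\ref{sec_prelim} contains notation and tools. The theorems are proved in Section~\ref{sec_proofs}, and Section~\ref{sec_open} lists what remains open.

\section{Preliminaries}\label{sec_prelim}

\subsection*{Notation}

We write $x=(x_1,\bar x)$ with $\bar x\in\Z^{d-1}$, and $H_n=\{x\colon x_1=n\}$. The Euclidean norm is $|\cdot|$, and $a\asymp b$ means that $a/b$ lies between two positive absolute constants. Steps $\pm e_1$ are \emph{axial}, and all other steps are \emph{transverse}. We put
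\[
\psi(\theta)=\tfrac{1+\alpha}2\e^{-\theta}+\tfrac{1-\alpha}2\e^{\theta}=\cosh\theta-\alpha\sinh\theta .
\]
The minimum of $\psi$ is $\sqrt{1-\alpha^2}$, attained at $\tanh\theta=\alpha$.

The frog starting at $x$ is called frog $x$. All trajectories are sampled in advance, and $x\to y$ means that the trajectory of frog $x$ contains $y$. A \emph{frog path} is a sequence $z_0\to z_1\to\dots\to z_n$ with $n\ge0$; it \emph{uses} the frogs $z_0,\dots,z_{n-1}$. We write $x\leadsto y$ if there is a frog path from $x$ to $y$. For $x\in A$, let $\fc_x(A)$ be the set of endpoints of frog paths from $x$ with all $z_i\in A$, and let $\fc_x=\fc_x(\Z^d)$. The frogs that are ever active are those of $\fc_0$. Note that the event $\{y\in\fc_x(A)\}$ does not depend on frog $y$. A frog model \emph{survives in a slab} if $\fc_0(\{|x_1|\le W\})$ is infinite with positive probability for some $W$.

\subsection*{Some facts about random walks}

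Let $\mathcal P=\{z\colon z_1<0,\ |\bar z|^2\le|z_1|\}$. For the walk \eqref{steps} there is $c=c(d,w,\alpha)>0$ such that
\begin{equation}\label{hitting}
\P(z\to0)\ge c|z_1|^{-(d-1)/2}\quad(z\in\mathcal P),\qquad
\P(\text{frog $0$ visits }H_{-n})=\Bigl(\frac{1-\alpha}{1+\alpha}\Bigr)^n .
\end{equation}
See \cite[Lemma 3.1]{DP14} and \cite[Lemmas 2.2 and 2.3]{DGHPW18}.

\subsection*{Some facts about percolation}

Fix $p_0<1$ larger than the critical probability of site percolation on $\Z^2$.

\begin{lemma}\label{lem_perc}
\begin{enumerate}
\item In site percolation on $\Z^2$ with parameter $p_0$, the probability of an open path from $0$ to $z$ is bounded away from zero, uniformly in $z$.
\item There is $\eta_0>0$ with the following property. If each site of $\Z^2$ is open with probability at least $1-\eta_0$, and the states in sets at $\ell^\infty$-distance greater than $4$ are independent, then the open sites dominate site percolation with parameter $p_0$.
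\item Test sites of $\Z^2$ one at a time, beginning with a given site and continuing with an untested neighbour of an open site as long as there is one. If each tested site is open with conditional probability at least $p_0$ given the past, then with positive probability infinitely many sites are found open.
\end{enumerate}
\end{lemma}

Part (i) follows from the Harris inequality and uniqueness of the infinite cluster \cite{G99}. Part (ii) is from \cite{LSS97}, and for (iii) see \cite[Lemma 1]{GM90}.

\subsection*{Some results about frogs}

By \cite[Theorem 1]{KZ17}, in the form stated in \cite[Section 2]{DGHPW18}, the probability of infinitely many visits to the origin in $\fm(d,w,\alpha)$ is $0$ or $1$.

The cluster $\fc_x(A)$ can be \emph{explored} by repeatedly revealing the trajectory of the first site, in a fixed enumeration, that is known to belong to the cluster and has not yet been examined. The increments of each revealed trajectory are independent of the past. In particular, let $E_y$, $y\in D$, be events of probability at least $\delta$, with $E_y$ determined by frog $y$. Then
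\begin{equation}\label{explore}
\P\bigl(|\fc_x(A)\cap D|\ge n,\text{ and no $E_y$ with $y\in\fc_x(A)\cap D$ occurs}\bigr)\le\e^{-\delta n}.
\end{equation}

Part (i) of the next lemma is the concluding step of the recurrence proofs in \cite{DGHPW18}.

\begin{lemma}\label{lem_crit}
Consider $\fm(d,w,\alpha)$.
\begin{enumerate}
\item Let $\mathbb L\subseteq\Z^d$ be a sublattice of full rank and $c>0$. If $\P(0\leadsto z)\ge c$ for all but finitely many $z\in\mathbb L\cap\mathcal P$, then the model is recurrent.
\item If the model is recurrent, then $\fc_0=\Z^d$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{hitting} there are finite sets $D$ of such sites $z$ for which $\sigma=\sum_{z\in D}\P(z\to0)$ is arbitrarily large. The variable $\sum_{z\in D\cap\fc_0}\P(z\to0)$ is at most $\sigma$ and has mean at least $c\sigma$. It is therefore at least $c\sigma/2$ with probability at least $c/2$. Hence $\sum_{z\in\fc_0}\P(z\to0)=\infty$ with positive probability. On this event infinitely many frogs of $\fc_0$ visit $0$, by the conditional Borel--Cantelli lemma applied to the exploration. The zero-one law gives recurrence.

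(ii) Whenever an active frog is at $0$, it goes on to visit $z$ with conditional probability $\P(0\to z)>0$. Apply L\'evy's zero-one law to the event $\{z\in\fc_0\}$.
\end{proof}

For $d\ge3$ let $\Pi\colon\Z^d\to\Z^3$ be the homomorphism that fixes $e_1$ and, for $j\ge2$, sends $e_j$ to $e_2$ if $j$ is even and to $e_3$ if $j$ is odd. The \emph{projected model} is the frog model on $\Z^3$ with one frog per site and step distribution $\nu\circ\Pi^{-1}$. A transverse step of this model is parallel to $e_3$ with probability $\gamma_d=\lfloor\frac{d-1}2\rfloor/(d-1)\in[\frac13,\frac12]$. The following lifting argument goes back to \cite{BS96}; see \cite{BFJJT19} for a related coupling of frog models on trees.

\begin{lemma}\label{lem_lift}
If the projected model survives in a slab, then so does $\fm(d,w,\alpha)$.
\end{lemma}

\begin{proof}
Explore the projected cluster in the slab, and give each discovered site $x$ a lift $\tilde x\in\Pi^{-1}(x)$, starting with $\tilde 0=0$. As trajectory of frog $x$ use the image of that of frog $\tilde x$, and lift each newly discovered site to a point on the latter trajectory. Distinct sites have distinct lifts, so this produces the correct law. All lifts belong to the cluster of $0$ in the corresponding slab of $\Z^d$.
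\end{proof}

On a line, the spread of activity is controlled by $\beta(t)=\prod_{j\ge1}(1-\e^{-jt})$. Such products were used by Ghosh, Noren and Roitershtein \cite{GNR17} to study the range of the frog model on $\Z$. The transformation law of the Dedekind eta function \cite[Chapter 3]{A90} gives
\begin{equation}\label{eta}
\beta(t)\sim\sqrt{2\pi/t}\;\e^{-\pi^2/(6t)}\qquad(t\to0).
\end{equation}

\begin{lemma}\label{lem_1d}
There are absolute constants $c_0\in(0,\frac12]$ and $C_0$ such that the following holds for all $t>0$. Put one frog on each site of $\Z$, with independent nearest neighbour trajectories, possibly finite. Suppose that each frog $x$ visits $x+j$ with probability $r_j$, $j\ge1$.
\begin{enumerate}
\item If $r_j\le\e^{-jt}$ for all $j$, then the largest site $Z$ reached by a frog path from $(-\infty,0]$ satisfies $\E[\e^{c_0\beta(t)Z}]\le2$.
\item If $r_j\ge\e^{-jt}$ for all $j$, then with probability at least $1-\ell\beta(t)-C_0t$ all of $1,\dots,\ell$ are reached from $0$ by frog paths using only frogs in $[0,\ell)$.
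\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\beta(t)$ and $b_n=\prod_{j=1}^n(1-\e^{-jt})$, with $b_0=1$. We have $0\le b_n-\beta\le b_n\sum_{j>n}\e^{-jt}\le b_n\e^{-nt}/t$. It follows that
\begin{equation}\label{bn}
\sum_{n\ge1}(b_n-\beta)\e^{nt/2}\le C_0\min\{t,1\}.
\end{equation}
This is immediate for $t\ge1$. For $t<1$, bound the first two terms using $b_2\le b_1\le t$, and use $b_n\le6t^3$ in the preceding estimate for $n\ge3$.

(ii) If $n$ is the first of $1,\dots,\ell$ that is not reached, then none of the frogs $0,\dots,n-1$ visits $n$. This has probability at most $b_n$. Sum over $n$ and use \eqref{bn}.

(i) Dominate the maximal displacements to the right by independent variables $D_x$ with $\P(D_x\ge j)=\e^{-jt}$. Call $n$ a \emph{barrier} if $x+D_x\le n$ for all $x\le n$. This has probability $\beta$, and $Z$ is at most the first barrier $Z'\ge0$. Given $Z'=j$, a site $n\ge j$ is a barrier exactly when $x+D_x\le n$ for $j<x\le n$. Therefore $\beta=\sum_{j=0}^n\P(Z'=j)b_{n-j}$ for all $n\ge0$. Taking generating functions, for $0\le s<1$,
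\[
\sum_{j\ge0}\P(Z'=j)s^j=\frac{\beta}{\beta+(1-s)V(s)},\qquad V(s)=\sum_{n\ge0}(b_n-\beta)s^n .
\]
The function $V$ is analytic for $|s|<\e^t$, and $0\le V\le1+C_0$ on $[0,\e^{t/2}]$ by \eqref{bn}. Letting $s\uparrow1$ shows that $Z'<\infty$ almost surely. As $\beta\le\min\{t,1\}$, we can choose $c_0$ so that the denominator is at least $\beta/2$ on $[0,\e^{c_0\beta}]$. A power series with nonnegative coefficients is singular at its radius of convergence. Hence the identity extends to $s=\e^{c_0\beta}$, where the right side is at most $2$.
\end{proof}

\begin{lemma}\label{lem_line}
Consider the line model with $w\in[0,1)$ and $\alpha\in[0,1]$. The number $N$ of active frogs and their total number $\mathcal N$ of moves have exponential tails. If $w\psi(\theta)\ge1$, then $m(\theta)=\infty$. Otherwise
\begin{equation}\label{mformula}
m(\theta)=\frac{1-w}{1-w\psi(\theta)}\Bigl(2+\sum_{x\ne0}\P(\text{frog $x$ is woken})\,\e^{-\theta x}\Bigr).
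\end{equation}
\end{lemma}

\begin{proof}
A shortest frog path uses only one of the two frogs at $0$. So the visited set is the union of two clusters, each defined with one frog per site. Lemma~\ref{lem_1d}(i), with $r_j\le w^j$ and applied in both directions, gives the tail of $N$. In the order of exploration, the numbers of moves of the frogs are independent geometric variables. Thus $\P(\mathcal N>Cn)\le\P(N>n)+\e^{-n}$ for a suitable $C$. Finally, the displacement $X$ of one frog satisfies $\E[\e^{-\theta X}]=(1-w)\sum_{n\ge0}(w\psi(\theta))^n$ and is independent of whether that frog is woken.
\end{proof}

Let $\chi_k(s)=\E|\fc_0|$ in the frog model with death on $\Z^k$. The next proof follows the method of Duminil-Copin and Tassion \cite{DT16}. Angel, de la Riva, Hermon and Shi \cite{ARHS25} adapted that method to Poisson numbers of frogs with a fixed lifetime, and left the case of geometric lifetimes as a conjecture. Here we weight each frog that leaves a set by the size of its range. For geometric lifetimes this weight is controlled by the derivative in $s$.

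\begin{prop}\label{prop_sharp}
If $s<s_c(k)$, then $\chi_k(s)<\infty$.
\end{prop}

\begin{proof}
Let $R_x$ be the range of frog $x$. For a finite set $S\ni0$, let $\mathcal C_S\subseteq S$ be the set of sites reached from $0$ by frog paths that use only frogs with range in $S$. The event $\{x\in\mathcal C_S\}$ does not depend on frog $x$. Define
\[
\phi_s(S)=\sum_{x\in S}\P(x\in\mathcal C_S)\,\E\bigl[|R_x|;\,R_x\not\subseteq S\bigr].
\]

Suppose that $\phi_s(S)<1$ for some $S$. Exploring $\mathcal C_S$ reveals only the frogs in $\mathcal C_S$. On a frog path from $0$ to a site outside $\mathcal C_S$, the last site $x$ in $\mathcal C_S$ has $R_x\not\subseteq S$. The rest of the path starts in $R_x$ and uses only unrevealed frogs. For a finite box $\Lambda$, let $\chi_\Lambda=\max_{y\in\Lambda}\E|\fc_y(\Lambda)|$. The decomposition, translated to $y$, gives $\chi_\Lambda\le|S|+\phi_s(S)\chi_\Lambda$. Letting $\Lambda\uparrow\Z^k$ yields $\chi_k(s)<\infty$.

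Now assume that $\chi_k(s_0)=\infty$ with $s_0<1$. By monotonicity, $\phi_s(S)\ge1$ for all $S$ and all $s\in[s_0,1)$. We show that $s_c(k)\le s_0$. Let $\tau\ge1$ be the exit time from $S$ of simple random walk started at $x\in S$. Then $\P(R_x\not\subseteq S)=\E[s^\tau]$. As the lifetime is memoryless,
\begin{equation}\label{memoryless}
\E\bigl[|R_x|;\,R_x\not\subseteq S\bigr]\le\E\Bigl[\Bigl(\tau+\frac1{1-s}\Bigr)s^\tau\Bigr]\le\frac2{1-s}\,\frac{d}{ds}\P(R_x\not\subseteq S).
\end{equation}

Fix a box $\Lambda\ni0$. Let $\mathcal S$ be the set of sites in $\Lambda$ from which no frog path leads to $\Lambda^c$, and let $F=\{0\notin\mathcal S\}$. Define $\mathcal S^x$ in the same way with $R_x$ replaced by $\{x\}$. Given all other frogs, $F$ depends on frog $x$ only if $0\in\mathcal S^x$ and $0\leadsto x$. In that case it occurs exactly when $R_x\not\subseteq\mathcal S^x$. Differentiating in the survival parameter of one frog at a time gives
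\[
\frac{d}{ds}\P(F)=\sum_{0\in S\subseteq\Lambda}\ \sum_{x\in S}\P(\mathcal S^x=S,\ x\in\mathcal C_S)\,\frac{d}{ds}\P(R_x\not\subseteq S).
\]
The event $\{\mathcal S^x=S\}$ is the intersection of an event determined by the frogs in $\Lambda\setminus S$ with the event that $R_y\subseteq S$ for all $y\in S\setminus\{x\}$. It contains $\{\mathcal S=S\}$. Conditioning on it makes $\{x\in\mathcal C_S\}$ more likely, because resampling the ranges that leave $S$ until they stay in $S$ can only enlarge $\mathcal C_S$. Hence $\P(\mathcal S^x=S,\,x\in\mathcal C_S)\ge\P(\mathcal S=S)\P(x\in\mathcal C_S)$. With \eqref{memoryless} we obtain
\[
\frac{d}{ds}\P(F)\ge\frac{1-s}2\sum_{0\in S\subseteq\Lambda}\P(\mathcal S=S)\phi_s(S)\ge\frac{1-s}2\bigl(1-\P(F)\bigr).
\]
For $s>s_0$ this bounds $\P(F)$ from below uniformly in $\Lambda$. So $\fc_0$ is infinite with positive probability.
\end{proof}

\section{Proofs}\label{sec_proofs}

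We treat recurrence first, then transience, and finally the curve $f$.

\subsection*{Recurrence for $d\ge3$ and arbitrary drift}

\begin{prop}\label{prop_slab}
Let $d\ge3$. If $\fm(d,w,\alpha)$ survives in a slab, then it is recurrent.
\end{prop}

An infinite cluster in a slab reaches every distance, and by symmetry it has a fixed chance of doing so in roughly any prescribed direction. It can therefore reduce the distance to a target by a constant factor. Disjoint slabs provide independent attempts. We use them to move out through growing scales and then to approach the target through shrinking scales. Steering by lattice symmetries is familiar from \cite{GM90}, where it is done on a single scale.

Let $\Sigma=\{|x_1|\le W\}$ be a slab with $\sigma=\P(|\fc_0(\Sigma)|=\infty)>0$. Put $k=d-1$ and $\lambda=(1-\frac7{16k^2})^{1/2}$. In this subsection constants may depend on $d,w,\alpha$ and $W$.

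\begin{lemma}\label{lem_steer}
There is $c_1>0$ such that the following holds for all large $R$ and all $u\in\R^k$ with $|u|\le4kR$. With probability at least $2c_1$, the cluster $\fc_0(\Sigma)$ contains at least $\sqrt R$ sites $y$ with $|u-\bar y|\le4k\lambda R$.
\end{lemma}

\begin{proof}
Because of the drift, the probability that some frog $x\in\Sigma$ with $|\bar x|\le2R$ is in $\Sigma$ after more than $R^{1/4}$ steps is at most $CR^k\e^{-cR^{1/4}}$. If this does not happen and the cluster is infinite, then a frog path in $\Sigma$ crosses the annulus $\{R\le|\bar y|\le2R\}$ with jumps of length at most $R^{1/4}$. So for large $R$, with probability at least $\sigma/2$, the cluster has at least $R^{3/4}-1$ sites in the annulus.

Let $D$ be the part of the annulus where $\langle u,\bar y\rangle\ge|u||\bar y|/k$. Let $G$ be the group of signed permutations of the transverse coordinates. For every $v\in\R^k$, some image $v'$ of $v$ under $G$ satisfies $\langle u,v'\rangle\ge\|u\|_\infty\|v\|_\infty\ge|u||v|/k$. Thus the images of $D$ cover the annulus. By symmetry, with probability at least $\sigma/(2|G|)$ the cluster has at least $(R^{3/4}-1)/|G|\ge\sqrt R$ sites in $D$.

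For $y\in D$ we have $|u-\bar y|^2\le|u|^2-2|u||\bar y|/k+|\bar y|^2$, and the right side is convex in $|u|$. At $|u|=0$ it is at most $4R^2$. At $|u|=4kR$ it equals $16k^2R^2-8R|\bar y|+|\bar y|^2\le(16k^2-7)R^2$. Both values are at most $(4k\lambda R)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_slab}]
Put $h=2W+1$, $R_j=\lambda^{-j}$ and $M_j=\lceil\sqrt j\,\rceil$. Call a frog a \emph{$j$-runner} if its first $7hM_j$ steps all equal $-e_1$. This has probability $\e^{-O(\sqrt j)}$, while $\sqrt{R_j}$ grows exponentially. By Lemma~\ref{lem_steer} and \eqref{explore} there is $j_0\ge1$ such that, for $j\ge j_0$ and $|u|\le4kR_j$,
\begin{equation}\label{runner}
\P\bigl(\fc_0(\Sigma)\text{ contains a $j$-runner $y$ with }|u-\bar y|\le4kR_{j-1}\bigr)\ge c_1 .
\end{equation}

Let $z\in\mathcal P$ with $z_1=-n$ and $n$ large. Write
\[
n=h+2h\sum_{j=j_0}^JM_j+n',\qquad0\le n'<2hM_{J+1}\le4hM_J .
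\]
Since $n=O(J^{3/2})$, we have $|\bar z|\le\sqrt n\le4k(R_J-R_{J-1})$ for large $n$. We build a frog path to $z$ in stages with indices $j_0,j_0+1,\dots,J,J,J-1,\dots,j_0$. The first half of the stages have target $\zeta=0$, and the second half have target $\zeta=\bar z$.

A stage with index $j$ begins with a \emph{column} of sites $(-a-ih,v)$, $0\le i<M_j$, which are known to lie in $\fc_0$ and satisfy $|\zeta-v|\le4kR_j$. The first column has $a=h$ and $v=0$; it lies in $\fc_0$ if frog $0$ is a $j_0$-runner. The stage \emph{succeeds} if, for some site $x$ of the column, $\fc_x(x+\Sigma)$ contains a $j$-runner $y$ with $|\zeta-\bar y|\le4kR_{j-1}$. The next column then has $v'=\bar y$ and $a'=a+hM_j$, except that we add $n'$ to $a'$ after the first stage with index $J$.

The runner starts to the right of $H_{-a'}$ and moves straight to the left, at least as far as the first coordinate $-a+W-7hM_j$. The next column has at most $2M_j$ sites, and $a'\le a+5hM_j$. So the runner visits all of its sites. The required bound on $|\zeta-v'|$ holds because the index drops by at most one. At the change of target it holds because $|\bar z-\bar y|\le|\bar z|+4kR_{J-1}\le4kR_J$.

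The slabs used in the construction are deterministic and disjoint, and none contains $0$. By \eqref{runner}, a stage with index $j$ fails with conditional probability at most $(1-c_1)^{M_j}$. After the last stage $a'=n$, and the last runner visits $(-n,v')$. This site is within distance $4kR_{j_0}$ of $z$ and lies in none of the slabs. Its frog visits $z$ with conditional probability bounded below. Altogether
\[
\P(0\leadsto z)\ge c\prod_{j\ge j_0}\bigl(1-(1-c_1)^{M_j}\bigr)^2>0,
\]
with $c$ independent of $z$. Lemma~\ref{lem_crit}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_three}(i)]
Cut each trajectory after each of its transverse steps. The pieces are independent, and the axial displacement of a piece is independent of the direction of its last step. This displacement is zero with probability
\[
s=(1-w)\sum_{n\ge0}\binom{2n}n\Bigl(\frac{w^2(1-\alpha^2)}4\Bigr)^n=\frac{1-w}{\sqrt{1-w^2(1-\alpha^2)}} .
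\]
Observe the frogs of $H_0$ at the ends of their pieces, and kill each of them at its first piece with nonzero axial displacement. This shows that $\fc_0(H_0)$ contains a cluster of the frog model with death on $\Z^{d-1}$ with parameter $s$. If $s>s_c(d-1)$, Proposition~\ref{prop_slab} applies. Since $s>1-w$, this includes all $w\le1-s_c(d-1)$.
\end{proof}

\subsection*{Recurrence for small weight or small drift}

In both regimes the frogs move mostly along lines in one direction $u$. Write $I_x(\ell)=\{x+ju\colon|j|\le\ell\}$.

\begin{lemma}\label{lem_lines}
There is an absolute constant $\eta\in(0,1)$ with the following property. Consider either $\fm(2,w,\alpha)$ with $u\in\{e_1,e_2\}$, or the projected model of $\fm(d,w,\alpha)$, $d\ge3$, with $u=e_1$. Let $0<t\le\eta$ and let $\ell$ be an integer with $1\le\ell\le\eta/\beta(t)$. Assume that
\begin{enumerate}[label=(\alph*)]
\item for each sign, frog $0$ visits $\pm u$ before leaving $\Z u$ with probability at least $\e^{-t}$;
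\item for each lattice unit vector $e\perp u$, it visits $I_e(\ell)$ with probability at least $1/(\eta\ell)$.
\end{enumerate}
Then $\fm(2,w,\alpha)$, respectively $\fm(d,w,\alpha)$, is recurrent.
\end{lemma}

\begin{proof}
Call $x$ open if there are frog paths from $x$ to all of $I_x(\ell)$ and to all $x+e$, $e\perp u$, that use only frogs in $I_x(\ell)\cup\bigcup_{e\perp u}I_{x+e}(2\ell)$.

By (a) and the Markov property, Lemma~\ref{lem_1d}(ii) applies in both directions to frogs killed on leaving their line. So the frogs of $I_x(\ell)$ connect $x$ to all of $I_x(\ell)$, except with probability $2(1+C_0)\eta$. Fix $e\perp u$. By (b), one of these frogs visits $I_{x+e}(2\ell)$, except with probability $\e^{-1/\eta}$. Choose a site $y$ visited in this way. The choice is independent of the frogs on the line through $x+e$. Those between $y$ and $x+e$ therefore connect $y$ to $x+e$, except with probability $(2+C_0)\eta$. For small $\eta$, each site is thus open with probability at least $1-\eta_0$.

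In the planar case, apply Lemma~\ref{lem_perc}(ii) on $\mathbb L=\{x\colon\langle x,u\rangle\in\ell\Z\}\cong\Z^2$. Lemma~\ref{lem_perc}(i) gives $\inf_{z\in\mathbb L}\P(0\leadsto z)>0$, and Lemma~\ref{lem_crit}(i) gives recurrence. For the projected model, apply Lemma~\ref{lem_perc}(ii) on $H_0\cong\Z^2$. This gives survival in $\{|x_1|\le2\ell\}$, and we conclude with Lemma~\ref{lem_lift} and Proposition~\ref{prop_slab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_two}(i)]
Let $\e^{-t}$ be the probability that frog $0$ visits $e_2$ before its first axial step. Conditioning on the first step gives $\cosh t=1/(1-w)$. Hence $t=\sqrt{2w}\,(1+O(w))$, and by \eqref{eta}
\begin{equation}\label{rho}
\beta(t)\asymp\rho(w)\qquad(w\le\tfrac12).
\end{equation}
By taking $C$ large we may assume that $w$ is as small as we wish. Let $u=e_2$ and $\ell=\lfloor\eta/\beta(t)\rfloor$. The first axial step occurs within $\ell$ steps with probability $1-(1-w)^\ell\ge\frac12$. So each of $I_{\pm e_1}(\ell)$ is visited with probability at least $(1-\alpha)/4\ge C\rho(w)/4$. For large $C$ this exceeds $1/(\eta\ell)$, and Lemma~\ref{lem_lines} applies.
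\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_small}(i)]
Write $\eps=1-w$.

\emph{Small $\eps$.} We find absolute constants $C_1,\eps_0$ such that the model is recurrent whenever $C_1\e^{-\pi^2/(6\alpha)}\le\eps\le\eps_0$. Define $a\ge\alpha$ by $\eps=C_1\e^{-\pi^2/(6a)}$. Once $C_1$ is fixed, the choice of $\eps_0$ makes $a$ as small as we wish. We check the conditions of Lemma~\ref{lem_lines} with
\[
u=e_1,\qquad t=2a+a^2,\qquad\ell=\lfloor\eta/\beta(t)\rfloor .
\]

The probability $r$ of visiting $-e_1$ before the first transverse step is the only root in $(0,1)$ of $r=\frac w2(1-\alpha)+\frac w2(1+\alpha)r^2$. Thus $r\ge\e^{-t}$ if and only if $w\psi(t)\ge1$. This holds for small $a$, because
\[
\psi(t)\ge\cosh t-a\sinh t=1+a^3+O(a^4)\qquad\text{and}\qquad\eps=o(a^3).
\]
The corresponding probability for $e_1$ is at least $r$. This gives (a).

Let $n=\lfloor\ell/(2a)\rfloor$. The sum of $j<n$ axial steps has mean at most $\ell/2$ and variance at most $n$. By Chebyshev's inequality it lies in $[-\ell,\ell]$ with probability at least $1-2/(a\ell)\ge\frac12$. Each transverse direction has probability at least $\eps/6$, in the planar as well as in the projected model. So the probability in (b) is at least
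\[
\sum_{j<n}w^j\frac{\eps}{12}=\frac{1-w^n}{12}\ge\frac{\min\{1,\eps n\}}{24}.
\]
As $1/t=1/(2a)+O(1)$, formula \eqref{eta} gives $\beta(t)^2\le C_2a^{-1}\e^{-\pi^2/(6a)}=C_2\eps/(C_1a)$, with $C_2$ absolute. Hence, as $a\to0$,
\[
\eps n\ell\sim\frac{\eps\eta^2}{2a\beta(t)^2}\ge\frac{C_1\eta^2}{2C_2}.
\]
With $C_1=100C_2/\eta^3$, condition (b) holds for small $a$.

\emph{The range $\eps\ge\eps_0$.} It suffices to find an absolute $\alpha_0>0$ such that the model is recurrent for all $w\le1-\eps_0$ and $\alpha\le\alpha_0$. Indeed, we can then take $C=\max\{C_1,\e^{\pi^2/(6\alpha_0)}\}$.

Let $d=2$. Theorem~\ref{thm_two}(i) covers $\alpha\le\frac12$ and $w\le w_1$, for some $w_1>0$. For $w\in[w_1,1-\eps_0]$ we argue as in \cite{DGHPW18}. At $\alpha=0$ the walk is recurrent, so the probability of visiting all four neighbours within $n$ steps increases to $1$. This probability is continuous in $(w,\alpha)$. By Dini's theorem and uniform continuity there are $n$ and $\alpha_0$ such that it exceeds $p_0$ for all these $w$ and all $\alpha\le\alpha_0$. Now use Lemmas~\ref{lem_perc}(i) and~\ref{lem_crit}(i).

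Let $d\ge3$, and consider the projected model with $(w,\gamma_d)\in[0,1-\eps_0]\times[\frac13,\frac12]$. Call a frog \emph{good} if within $n$ steps it visits each of the four adjacent lines parallel to $e_1$, both with axial displacement $\ge0$ and with axial displacement $\le0$. At $\alpha=0$ each of these lines is visited infinitely often. The axial displacements at successive visits form a symmetric random walk, which oscillates if $w>0$ and vanishes if $w=0$. So the probability of being good increases to $1$ as $n\to\infty$. As before, there are absolute $n$ and $\alpha_0$ such that it exceeds $p_0$ for $\alpha\le\alpha_0$.

A good frog starting in $\{|x_1|\le n\}$ visits a site of this slab on each adjacent line. Test each line by checking whether one activated frog of the slab on that line is good. Lemma~\ref{lem_perc}(iii) gives survival in the slab, and Lemma~\ref{lem_lift} and Proposition~\ref{prop_slab} give recurrence.
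\end{proof}

\subsection*{Recurrence in high dimensions}

For large $d$ a transverse step usually leads to a line parallel to $e_1$ that no frog has entered before. There it starts a fresh copy of the line model. We combine this with a block construction of the kind used for mean-field limits in percolation, see for example \cite{P93}.

\begin{prop}\label{prop_high}
Let $(w_*,\alpha_*)\in[0,1)\times[0,1]$. Assume that either $w_*<\frac12$, or $w_*\ge\frac12$, $\alpha_*<1$ and $m_{w_*,\alpha_*}(\theta)>1$ for all $\theta\in\R$. Then there are $d_0$ and a neighbourhood of $(w_*,\alpha_*)$ such that $\fm(d,w,\alpha)$ is recurrent for all $d\ge d_0$ and all $(w,\alpha)\in(0,1)^2$ in this neighbourhood.
\end{prop}

\begin{proof}
Let $K(x)$ be the expected number of frogs that stop at $x$ in the line model with parameters $(w_*,\alpha_*)$. We first show that, for some $\mu>1$ and $c>0$, the convolution powers satisfy
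\begin{equation}\label{conv}
K^{*T}(0)\ge cT^{-1/2}\mu^T\qquad(T\ge1).
\end{equation}
If $w_*<\frac12$, this follows from $K(0)\ge2(1-w_*)>1$. Otherwise $K$ is positive everywhere. Let $m_L(\theta)=\sum_{|x|\le L}K(x)\e^{-\theta x}$ for $L\ge1$. The sets $\{m_L\le1\}$ are compact and decrease to the empty set. So for some $L$ the minimum $\mu=m_L(\theta_*)$ of $m_L$ exceeds $1$. The weights $K(x)\e^{-\theta_*x}/\mu$, $|x|\le L$, form a centred aperiodic distribution, and the local central limit theorem gives \eqref{conv}.

\emph{A branching random walk.} On $\Z\times\Z^2$, let a particle at $(x,v)$ have children at $(x+X_i,v+\zeta_i)$, $i\le N$. Here the $X_i$ come from an independent line model, and the $\zeta_i$ are independent steps of planar simple random walk. By \eqref{conv} there is an odd $T$ such that a particle at $(0,0)$ has, in expectation, more than one descendant of generation $T$ at $(0,e)$, for each unit vector $e\in\Z^2$.

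Start with $M$ particles at $(0,0)$. Let $E$ be the event that generation $T$ has at least $M$ particles at each $(0,e)$, and that the line models involved make at most $W$ moves in total. By the law of large numbers we can choose $M$, and then $W$, so that $\P(E)>(1+p_0)/2$. The event $E$ consists of finitely many outcomes. So the inequality persists for $(w,\alpha)$ near $(w_*,\alpha_*)$ when the $\zeta_i$ are transverse steps of the projected model and $d$ is large, since $\gamma_d\to\frac12$.

\emph{The embedding.} Run $\fm(d,w,\alpha)$, freezing each frog directly after each transverse step, before it wakes anybody. A frozen frog is a \emph{seed} if it has just entered a line $\Z\times\{\bar x\}$ that no frog had been on before. We only ever release seeds. When a seed is released, all frogs of its line are asleep and unexamined. So it starts an independent line model, in which stopping means making a transverse step. A seed at $x$ is \emph{above} $v\in\Z^2$ if $\Pi(x)=(0,v)$.

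Fix $n$ with $2^{n-1}\ge M$. For large $d$, with positive probability, frog $0$ and all frogs of the following $n-1$ generations of releases step at once in directions $e_j$, with pairwise distinct even $j$. This gives at least $M$ seeds above $(n,0)$ and involves $2^n$ lines. Starting from $(n,0)$, we test sites of $\Z^2$ as in Lemma~\ref{lem_perc}(iii).

To test $v$, release $M$ seeds above $v$, then the seeds they produce, and so on for $T$ generations. Abort the test if it would need more than $W$ moves, or if a transverse step leads to a line that has been entered before. Declare $v$ open if the test is not aborted and its last generation has $M$ seeds above each neighbour of $v$. These seeds are kept for the tests of the neighbours.

Until it is aborted, the test projects to the branching random walk. The lines it can enter project to within $\ell^\infty$-distance $T$ of $v$. At most $W(4T+1)^2+2^n$ such lines are entered in the whole construction, since each site is tested at most once. A transverse step chooses uniformly among $2(d-1)$ lines. So, given the past, $v$ is open with probability at least
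\[
\frac{1+p_0}2-\frac{W\bigl(W(4T+1)^2+2^n\bigr)}{2(d-1)},
\]
which exceeds $p_0$ for large $d$. All frogs used start in $\{|x_1|\le W\}$. Hence the model survives in this slab, and Proposition~\ref{prop_slab} applies.
\end{proof}

\subsection*{Transience for $d\ge2$}

The next lemma is a variant of the two comparisons with branching random walks in \cite{DGHPW18}. Declare either all transverse steps or all axial steps to be \emph{breaks}. Start with two active frogs at $0$ and one sleeping frog on every other site. Freeze each frog directly after its first break, before it wakes anybody at its new position. We call the resulting family of frozen frogs a \emph{batch}. The \emph{weight} of a frog at $x$ is $\e^{-\theta x_1}$.

\begin{lemma}\label{lem_batch}
If a batch is almost surely finite and has expected total weight at most $1$ for some $\theta>0$, then $\fm(d,w,\alpha)$ is transient.
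\end{lemma}

\begin{proof}
Keep a first-in-first-out queue of frozen frogs, which initially consists of frog $0$. In each round, release the first frog in the queue and wake the frog sleeping at its position, if there is one. Let these frogs, and all those they wake, move until their next break. Then append them to the queue. Given the past, the increments involved are fresh. Adding independent dummy frogs at the sites whose frogs were woken earlier can only enlarge the set of appended frogs, and turns it into a translated batch. So every round is finite, and the total weight of the queue is a nonnegative supermartingale. In particular it is almost surely bounded.

Every woken frog is released infinitely often, so all frogs of $\fc_0$ are eventually woken. Almost surely, infinitely many of the frogs $-ne_1$, $n\ge1$, begin with a break. If woken, such a frog enters the queue with weight at least $\e^{\theta(n-1)}$. Hence $\fc_0\ne\Z^d$ almost surely, and Lemma~\ref{lem_crit}(ii) gives transience.
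\end{proof}

With axial breaks, a batch has expected size at most $2\chi_{d-1}(1-w)$, since a shortest frog path uses only one of the two initial frogs. Its expected weight is $\psi(\theta)$ times its expected size. Minimising over $\theta$, we see that
\begin{equation}\label{plane}
\fm(d,w,\alpha)\text{ is transient if }\ 2\chi_{d-1}(1-w)\sqrt{1-\alpha^2}\le1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_three}(ii)]
By Proposition~\ref{prop_sharp}, $\chi_{d-1}(1-w)<\infty$. Apply \eqref{plane}.
\end{proof}

With transverse breaks, a batch is given by the line model, and its expected weight is $m(\theta)$.

\begin{proof}[Proof of Theorem~\ref{thm_small}(ii)]
Let $t=\log\frac{1+\alpha}{1-\alpha}\ge2\alpha$ and $\theta=c_0\beta(t)$. As $\beta(t)\le1-\e^{-t}\le2\alpha$, we have $\theta\le\alpha$. Therefore
\[
1-w\psi(\theta)\ge1-\psi(\theta)=\bigl(\alpha-\tanh\tfrac\theta2\bigr)\sinh\theta\ge\frac{\alpha\theta}2 .
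\]
The set visited in the line model is the union of two clusters with one frog per site. By \eqref{hitting} and Lemma~\ref{lem_1d}(i), applied to the left, each of them lies in a half-line $[-Z,\infty)$ with $\E[\e^{\theta Z}]\le2$. So the bracket in \eqref{mformula} is at most $4/(1-\e^{-\theta})\le8/\theta$. Using \eqref{eta} we get
\begin{equation}\label{mbound}
m(\theta)\le\frac{16(1-w)}{\alpha\theta^2}\le\frac{16(1-w)}{c_0^2\,\alpha\,\beta(2\alpha)^2}\le C'(1-w)\,\e^{\pi^2/(6\alpha)}
\end{equation}
with an absolute constant $C'$. Take $c=1/C'$ and apply Lemma~\ref{lem_batch}.
\end{proof}

\subsection*{Transience for $d=2$ and large drift}

For small $w$, criterion \eqref{plane} requires $1-\alpha$ to be of order $\rho(w)^2$. It loses a factor $\rho(w)$ because it lets each frog that steps to the right wake an interval of its own. We recover this factor by counting blocks instead of frogs.

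\begin{proof}[Proof of Theorem~\ref{thm_two}(ii)]
The function $\rho$ is bounded. For any fixed $w_0>0$ and $w\ge w_0$ we have $\chi_1(1-w)\le\chi_1(1-w_0)<\infty$ by Lemma~\ref{lem_1d}(i). So \eqref{plane} covers $w\ge w_0$, and we may assume that $w$ is small.

Let $t$ be as in \eqref{rho} and $L=\lceil1/\beta(t)\rceil$. Divide $\Z^2$ into \emph{blocks} $\{i\}\times[jL,(j+1)L)$, and give a block in $H_i$ the weight $\e^{-\theta i}$. For a block $Q$, let $I$ be the set of sites reached from $Q$ by frog paths when every frog is killed just before its first axial step. This is a vertical interval containing $Q$. By Lemma~\ref{lem_1d}(i), $\E|I|\le C_3L$ with $C_3$ absolute. The \emph{children} of $Q$ are the blocks that the frogs of $I$ visit at or after their first axial step.

We bound the expected total weight of the children of a block $Q\subseteq H_0$. Assume that $\e^\theta\ge4$ and $(1-\alpha)\e^\theta\le\frac12$, so that $\psi(\theta)\le\frac12$. Recall that $\{x\in I\}$ is independent of frog $x$. There are three kinds of visits.

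First consider visits made when the frog's vertical displacement exceeds $L$. Let $(X_n,Y_n)$ be the displacement after $n$ steps. Given the times and directions of the axial steps, $Y_n$ has second moment at most $n$. These visits therefore contribute at most
\[
\E|I|\sum_{n\ge0}\E\bigl[\e^{-\theta X_n};\,|Y_n|>L\bigr]\le\frac{C_3}L\sum_{n\ge0}n\Bigl(1-\frac w2\Bigr)^n\le\frac{4C_3}{Lw^2}.
\]

Next consider the remaining visits to $H_i$ with $i\ge1$. They lie in an interval of $|I|+2L$ sites, which meets at most $|I|/L+4$ blocks. Summed over $i$, they contribute at most $(C_3+4)/(\e^\theta-1)$.

Finally consider the remaining visits to $H_{-i}$ with $i\ge0$. For each $i$, those of a single frog meet at most three blocks. A frog returns to $H_0$ after its first axial step with probability $1-\alpha$. For $i\ge1$ it visits $H_{-i}$ with probability at most $(1-\alpha)^i$. The contribution is thus at most $3C_3L(1-\alpha)(1+2\e^\theta)$.

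Choose the constant $\theta$ so large that the second contribution is at most $\frac13$. Then choose $w_0$ so that the first is at most $\frac13$ for $w\le w_0$. By \eqref{rho} we can choose $c$ so that $1-\alpha\le c\rho(w)$ makes the third at most $\frac13$ and ensures $(1-\alpha)\e^\theta\le\frac12$. The expected weight of the children of a block is then at most the weight of that block.

Now keep a set of waiting blocks, initially the block containing $0$. In each round, remove the first waiting block in a fixed enumeration. Determine its children using only frogs that have not been used before, and add those children that have never been waiting. By comparison with dummy frogs, as in Lemma~\ref{lem_batch}, the total weight of the waiting blocks is a nonnegative supermartingale. So the first coordinates of all waiting blocks, and hence of the starting sites of all used frogs, are almost surely bounded below. Every waiting block is eventually removed. The set of used frogs is therefore closed under $\to$ and contains $\fc_0$. Lemma~\ref{lem_crit}(ii) gives transience.
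\end{proof}

\subsection*{The limiting curve}

The main point in the proof of Theorem~\ref{thm_high} is the following monotonicity. We derive it from the fact that the value of one additional frog is a superharmonic function of its position.

\begin{lemma}\label{lem_mono}
Suppose that $m_{w,\alpha}(\theta)\le1$. If $w'\ge w$, $\alpha'\ge\alpha$ and $(w',\alpha')\ne(w,\alpha)$, then $m_{w',\alpha'}(\theta)<m_{w,\alpha}(\theta)$.
\end{lemma}

\begin{proof}
Let $A\subseteq\Z$ be finite and let $\xi$ be a finite configuration of active frogs. Run the dynamics of the line model with parameters $(w,\alpha)$ from $\xi$, with one sleeping frog on each site outside $A$. An active frog also wakes the frog sleeping at its starting site, if there is one. Let $\Phi(A,\xi)$ be the expected total weight of the frogs at the positions where they stop. Then $\Phi(\emptyset,\delta_y)=m(\theta)\e^{-\theta y}$, and
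\begin{equation}\label{wake}
\Phi(A,\xi+\delta_y)=\Phi(A\cup\{y\},\xi+2\delta_y)\qquad(y\notin A).
\end{equation}
The set of frogs woken by a sum of configurations is the union of the sets woken by the summands. So $\Phi$ is increasing and subadditive in $\xi$. It is also decreasing in $A$, and hence finite.

Fix $A$ and $\xi$, and put $U(y)=\Phi(A,\xi+\delta_y)-\Phi(A,\xi)$. We have
\begin{equation}\label{Ubound}
0\le U(y)\le\Phi(A,\delta_y)\le\Phi(\emptyset,\delta_y)\le\e^{-\theta y}.
\end{equation}
For $y\in A$ the third inequality is strict, because the sleeping frog at $y$ is missing. Let $P_\alpha U(y)=\frac{1+\alpha}2U(y+1)+\frac{1-\alpha}2U(y-1)$. Conditioning on the first move of the additional frog gives
\begin{equation}\label{Ustep}
U(y)\ge(1-w)\e^{-\theta y}+wP_\alpha U(y),\qquad\text{with equality for }y\in A.
\end{equation}
Indeed, the right side only neglects that this frog may wake a frog at $y$ before it moves.

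By \eqref{Ubound} and \eqref{Ustep}, $U\ge P_\alpha U$ on $\Z$, with strict inequality on $A$. The walk with transition operator $P_\alpha$ almost surely gets from $y$ to $y+1$. Optional stopping therefore shows that $U$ is nonincreasing. For $y\in A$ it follows that
\[
U(y-1)\ge U(y)>P_\alpha U(y)\ge U(y+1)\qquad\text{and}\qquad P_\alpha U(y)<\e^{-\theta y}.
\]
Together with the equality in \eqref{Ustep}, this yields
\begin{equation}\label{primed}
(1-w')\e^{-\theta y}+w'P_{\alpha'}U(y)<U(y)\qquad(y\in A).
\end{equation}

Now run the line model with parameters $(w',\alpha')$ one move at a time. Let $A_n$ be the visited set and $\xi_n$ the configuration of active frogs after $n$ moves. By \eqref{wake} and \eqref{primed}, the sum of $\Phi(A_n,\xi_n)$ and the weight of the stopped frogs is a nonnegative supermartingale, whose mean strictly decreases in the first move. It starts at $m_{w,\alpha}(\theta)$ and eventually equals $\sum_i\e^{-\theta X_i}$. Fatou's lemma completes the proof.
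\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_high}]
Let $\mathcal T$ be the set of $(w,\alpha)\in(0,1)^2$ such that $m_{w,\alpha}(\theta)\le1$ for some $\theta$. By \eqref{mformula}, $m(\theta)\le1$ implies $2(1-w)<1-w\psi(\theta)$. Consequently $\psi(\theta)<1$, and
\begin{equation}\label{apriori}
0<\theta<\log\frac{1+\alpha}{1-\alpha},\qquad w>\frac1{2-\sqrt{1-\alpha^2}} .
\end{equation}
Summing over the finite outcomes of the line model expresses $m$ as a series of nonnegative continuous functions of $(w,\alpha,\theta)$. So $m$ is lower semicontinuous. With \eqref{apriori}, this shows that $\mathcal T$ is closed in $(0,1)^2$.

Next, if $m_{w,\alpha}(\theta)<1$, then $(w,\alpha)$ is an interior point of $\mathcal T$. To see this, let $\eps>0$. For $(w',\alpha')$ close to $(w,\alpha)$, the likelihood ratio of the two line models is at most $\e^{\eps\mathcal N}$. For $\kappa\in(0,1)$, H\"older's inequality gives
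\[
m_{w',\alpha'}\bigl((1-\kappa)\theta\bigr)\le m_{w,\alpha}(\theta)^{1-\kappa}\,\E_{w,\alpha}\bigl[N\e^{\eps\mathcal N/\kappa}\bigr]^{\kappa}.
\]
By Lemma~\ref{lem_line}, the right side is less than $1$ if first $\kappa$ and then $\eps$ are chosen small.

For each $\alpha$, the set $\{w\colon(w,\alpha)\in\mathcal T\}$ is nonempty by \eqref{mbound}. By closedness, \eqref{apriori} and Lemma~\ref{lem_mono} it equals $[f(\alpha),1)$. Closedness also makes $f$ lower semicontinuous. By Lemma~\ref{lem_mono} and the previous paragraph, all points $(w,\alpha)$ with $w>f(\alpha)$ are interior to $\mathcal T$, so $f$ is upper semicontinuous. For the same reason $(f(\alpha),\alpha')$ is interior to $\mathcal T$ when $\alpha'>\alpha$. Hence $f$ is strictly decreasing.

(iii) The lower bound is \eqref{apriori}. As $f<1$, the upper bound needs proof only where $g(\alpha)<1$. Let all active frogs of the line model move simultaneously, and let $a_n$ be their expected total weight at time $n$. Then $a_0=2$ and $a_{n+1}\le2w\psi(\theta)a_n$. The inequality is strict for $n=1$, since a frog returning to $0$ wakes nobody. Take $w=g(\alpha)$ and $\tanh\theta=\alpha$, so that $1-2w\psi(\theta)=2(1-w)$. Then
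\[
m(\theta)=(1-w)\sum_{n\ge0}a_n<\frac{2(1-w)}{1-2w\psi(\theta)}=1 .
\]
So $(g(\alpha),\alpha)$ is interior to $\mathcal T$, and $f(\alpha)<g(\alpha)$. The two bounds give $f(0+)=1$ and $f(1-)=\frac12$.

(ii) Apply Lemma~\ref{lem_batch} with transverse breaks, noting that $\theta>0$ by \eqref{apriori}.

(i) Extend $f$ continuously to $[0,1]$. Every point of the compact set $\{0\le\alpha\le1,\ 0\le w\le f(\alpha)-\delta\}$ satisfies the assumption of Proposition~\ref{prop_high}. Indeed, $w\ge\frac12$ forces $\alpha<1$. In that case $m>1$ everywhere, by the definition of $f$ if $\alpha>0$, and by Lemma~\ref{lem_line} and $\psi\ge1$ if $\alpha=0$. Finitely many of the neighbourhoods from Proposition~\ref{prop_high} cover the set, and we take the largest of the corresponding values of $d_0$.
\end{proof}

\section{Open Problems}\label{sec_open}

For fixed $d$, Conjectures 4.1 and 4.2 of \cite{DGHPW18} remain open: we do not know that recurrence is monotone in $w$, in $\alpha$ or in $d$. The proof of Lemma~\ref{lem_mono} relies on \eqref{Ubound}, which says that a frog loses nothing by moving to a fresh line. In fixed dimension the neighbouring lines may already have been visited, and we have no substitute for this inequality. By Theorem~\ref{thm_three}, monotonicity of recurrence in $d$ would imply that $s_c(k)$ is nonincreasing in $k$, a question that goes back to \cite{AMP02}.

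Two quantitative questions do not presuppose monotonicity.

\begin{question}
For fixed $d$ and $\alpha\to0$, can the constants $c$ and $C$ in Theorem~\ref{thm_small} be taken to converge to a common limit? Does the same hold in Theorem~\ref{thm_two} as $w\to0$?
\end{question}

\begin{question}
Does Theorem~\ref{thm_high}(i) hold with $\delta$ of order $1/d$?
\end{question}

\end{document}
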